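\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bE}{\boldsymbol{E}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\PML}{P_{\mathrm{ML}}}
\newcommand{\EML}{E_{\mathrm{ML}}}
\allowdisplaybreaks

\begin{document}

\title{A Short Proof of the Exact Correct--Decoding Exponent\\ of the Wiretap Channel Decoder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short, self-contained proof is given of Merhav's formula for the exact random coding exponent of the wiretapper's probability of correct decoding. It rests on one comparison, valid for every channel and every block length. Up to a factor logarithmic in the number of messages, the optimal wiretapper does no better than the better of two naive strategies: guessing blindly, and decoding the transmitted codeword. The comparison follows from one application of Jensen's inequality. The exponent is therefore the minimum of the message rate and the ordinary correct--decoding exponent of the whole code. Both of Merhav's representations follow from this expression, and so does the region of full security.

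\medskip
\noindent
{\bf Index Terms:} Wiretap channel, correct--decoding exponent, random binning, information--theoretic security.
\end{abstract}

\section{Introduction}

Wyner \cite{Wyner75} showed that noise in an eavesdropper's channel can keep a message secret without a key. His encoder divides a random code of rate $R_1$ into sub--codes of rate $R_2$, one per message, and sends a random member of the appropriate sub--code. Csisz\'ar and K\"orner \cite{CK78} extended the theory to channels that are not degraded. Both works measure secrecy by equivocation.

Another measure is the exponential decay rate of the probability $P_c$ that the eavesdropper finds the message \cite{Me03}. For the wiretap channel, Chan \cite{Chan08} obtained achievable exponents of this kind. Merhav \cite{Me14} then determined the exact exponent $E(R_1,R_2)$ for the constant composition version of Wyner's ensemble. Exact exponents have also been found for the error probability of decoding the sub--code index \cite{Me14b} and for the information leaked to the wiretapper \cite{BTM16}.

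The proof in \cite{Me14}, which is the only proof of that theorem known to us, uses type class enumeration (see \cite{MW24} for a survey). It writes the maximum over messages as a limit of $\ell_\beta$ norms in order to separate the joint types. It then expresses the expected maximum of the enumerators as a sum of binomial tails, invokes the tightness of the truncated union bound, and estimates the tails by large deviations arguments in three regimes.

In this paper, we remove the sub--codes from the problem before types are introduced. Let $M$ be the number of messages and let $\PML$ be the probability that maximum likelihood (ML) decoding recovers the transmitted codeword. We show that the ensemble averages satisfy
\begin{equation}
\label{key}
\max\left\{\frac1M,\ \overline{\PML}\right\}\ \le\ \overline{P_c}\ \le\
\frac{1}{\ln 2}\left(\frac1M+\overline{\PML}\,\ln M\right).
\end{equation}
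The idea is to freeze the codewords and randomize only their assignment to messages. After this reduction, all that is needed is the probability that at least one codeword has a given joint type with the channel output. No enumerators, tail estimates or separate regimes enter the probabilistic analysis.

Several ingredients have precedents. The exponent of $\overline{\PML}$ is the one familiar from the work of Arimoto \cite{Arimoto73} and of Dueck and K\"orner \cite{DK79}; see \cite{TZ18} for its random coding form. We derive it below in a few lines. Bounding an expected maximum by an exponential moment is a textbook device \cite[Section 2.5]{BLM13}. With an unspecified constant, the upper bound in (\ref{key}) can also be deduced from a maximal inequality of Chernozhukov, Chetverikov and Kato \cite[Lemma 9]{CCK15}, which they prove by symmetrization and which we do not use. Related min--entropy guarantees for hashing appear in \cite{PB24}. The comparison with codeword decoding parallels \cite{Me14b}, where it is made for the error exponent. Finally, the minimax step leading to the second representation is taken from \cite{Me14}. The contribution here is the reduction (\ref{key}) as a route to the theorem, together with its direct proof.

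Section 2 fixes the notation and the model. Section 3 states the theorem and discusses its consequences, and Section 4 proves it. Section 5 comments on the Gaussian channel.

\section{Notation Conventions, Preliminaries and Problem Formulation}

\subsection{Notation Conventions}

The input alphabet $\calX$ and the wiretapper's alphabet $\calZ$ are finite. The wiretapper's channel $P_{Z|X}$ is memoryless, and $P(\bz|\bx)=\prod_{i=1}^nP_{Z|X}(z_i|x_i)$. An input distribution $P_X$ is fixed, and $I(X;Z)$ is the mutual information under $P_X\times P_{Z|X}$. We write $\bE$ for expectation and $[t]_+=\max\{t,0\}$. The relation $a_n\doteq b_n$ means that $\frac1n\ln(a_n/b_n)\to0$, uniformly over types when types are involved.

Let $\calK$ be the set of distributions $Q$ on $\calX\times\calZ$ that vanish wherever $P_{Z|X}$ does. For $Q\in\calK$, let $H_Q(Z)$ be the entropy of $Z$ under $Q$, and put
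\[
I_Q=I_Q(X;Z),\qquad
D_Q=\sum_{x,z}Q(x,z)\ln\frac{Q_{Z|X}(z|x)}{P_{Z|X}(z|x)},\qquad
f(Q)=\sum_{x,z}Q(x,z)\ln P_{Z|X}(z|x),
\]
with sums taken over the support of $Q$. These functions are continuous on the compact set $\calK$. Since $D_Q=-H_Q(Z|X)-f(Q)$, we have
\begin{equation}
\label{identity}
H_Q(Z)+f(Q)=I_Q-D_Q.
\end{equation}
Let $\calQ=\{Q\in\calK:\ Q_X=P_X\}$, which is compact and convex. Minimizing over $\calQ$ is the same as minimizing over all test channels $Q_{Z|X}$ with input $P_X$, as in \cite{Me14}, because the omitted channels have infinite divergence. A minimum over the empty set is $+\infty$.

\subsection{Preliminaries and Problem Formulation}

Fix $R_1\ge R_2\ge0$ and set $R=R_1-R_2$. Let $M=\lceil e^{nR}\rceil$, $M_2=\lceil e^{nR_2}\rceil$ and $M_1=MM_2$. Let $P_n$ be types of length $n$ that converge to $P_X$. The code is an $M\times M_2$ array
\[
\{\bx_{w,b}:\ 0\le w<M,\ 0\le b<M_2\},
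\]
whose entries are drawn independently and uniformly from the type class $\calT(P_n)$. Row $w$ is the sub--code of message $w$. The message is uniform, and the encoder sends $\bx_{w,b}$ with an independent, uniform $b$. The legitimate receiver's channel plays no role in what follows.

The optimal wiretapper chooses the row of largest total likelihood. Its success probability, and that of the ML decoder of the pair $(w,b)$, are
\begin{equation}
\label{defs}
P_c=\frac1{M_1}\sum_{\bz}\max_w\sum_bP(\bz|\bx_{w,b}),\qquad
\PML=\frac1{M_1}\sum_{\bz}\max_{w,b}P(\bz|\bx_{w,b}).
\end{equation}
A bar denotes the average over the code. The quantity to be determined is
\[
E(R_1,R_2)=\lim_{n\to\infty}\left[-\frac1n\ln\overline{P_c}\right].
\]

We use two standard tools.
\begin{itemize}
\item {\it Type counting} \cite{CK81}. On an alphabet of size $k$ there are at most $(n+1)^k$ types of length $n$, and the class of a type with entropy $H$ has size between $(n+1)^{-k}e^{nH}$ and $e^{nH}$.
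\item {\it The minimax theorem} \cite{Sion58}. If $\phi(u,v)$ is continuous on a product of compact convex Euclidean sets, convex in $u$ and concave in $v$, then $\min_u\max_v\phi=\max_v\min_u\phi$.
\end{itemize}

\section{The Correct--Decoding Exponent of the Wiretapper}

Define
\[
\EML(R_1)=\min_{Q\in\calQ}\left\{D_Q+[R_1-I_Q]_+\right\}.
\]
Equations (\ref{rep1}) and (\ref{rep2}) below constitute \cite[Theorem 1]{Me14}. Equation (\ref{rep0}) is the form in which our proof produces the exponent.

\begin{theorem}
For every $P_X$, every $P_{Z|X}$ and all $R_1\ge R_2\ge0$, the limit $E(R_1,R_2)$ exists, and
\begin{equation}
\label{rep0}
E(R_1,R_2)=\min\{R_1-R_2,\ \EML(R_1)\}.
\end{equation}
Equivalently,
\begin{equation}
\label{rep1}
E(R_1,R_2)=\min\{E_1(R_1,R_2),\ E_2(R_1,R_2),\ E_3(R_1)\},
\end{equation}
where
\begin{align*}
E_1(R_1,R_2)&=R_1-R_2+\min_{Q\in\calQ}\{D_Q:\ I_Q\le R_2\},\\
E_2(R_1,R_2)&=R_1+\min_{Q\in\calQ}\{D_Q-I_Q:\ R_2\le I_Q\le R_1\},\\
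E_3(R_1)&=\min_{Q\in\calQ}\{D_Q:\ I_Q\ge R_1\}.
\end{align*}
Moreover,
\begin{equation}
\label{rep2}
E(R_1,R_2)=\min_{\lambda_2\in[0,1]}\max_{\lambda_1\in[0,1]}\min_{Q\in\calQ}
\left\{D_Q+(\lambda_1+\lambda_2-1)I_Q+(1-\lambda_1)R_1-\lambda_2R_2\right\}.
\end{equation}
\end{theorem}

The behavior of the exponent can be read off (\ref{rep0}). First, $\EML(R_1)=0$ exactly when $R_1\le I(X;Z)$. Hence $E(R_1,R_2)$ vanishes if and only if $R_1\le I(X;Z)$ or $R_1=R_2$.

Second, full security in the sense of \cite{Me03} means that $E(R_1,R_2)$ equals the blind guessing exponent $R_1-R_2$. This holds if and only if
\[
R_2\ge R_1-\EML(R_1).
\]
As a function of $R_2$, the exponent is constant up to this threshold and has slope $-1$ beyond it.

Third, the choice $Q=P_X\times P_{Z|X}$ gives $\EML(R_1)\le[R_1-I(X;Z)]_+$. So throughout Wyner's range $R_2\le I(X;Z)$, we have $E(R_1,R_2)=\EML(R_1)$, and the sub--code rate has no effect on the exponent.

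\medskip
\noindent
{\it Example 1.} Take a binary symmetric channel with crossover probability $0<p<1/2$ and uniform input. Let $h$ and $d$ denote the binary entropy and divergence. Suppose that $R_1=\ln2-h(\delta)$ with $0\le\delta\le p$. The function minimized in $\EML(R_1)$ is $\max\{D_Q,\ D_Q-I_Q+R_1\}$. It is convex by (\ref{identity}) and invariant under flipping both bits, so a symmetric test channel is optimal. At crossover probability $\epsilon$, the two terms are
\[
d(\epsilon\|p)\qquad\mbox{and}\qquad d(\delta\|p)+(\epsilon-\delta)\ln\frac{1-p}{p}.
\]
The first decreases on $[0,\delta]$, the second increases, and they agree at $\epsilon=\delta$. Therefore $E(R_1,R_2)=\min\{R_1-R_2,\ d(\delta\|p)\}$. $\Box$

\section{Proof of Theorem 1}

\noindent
{\it Step 1: Proof of the comparison (\ref{key}).}
In (\ref{defs}), the largest row sum is at least the average row sum and at least the largest single term. This gives $P_c\ge1/M$ and $P_c\ge\PML$, which is the lower bound.

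For the upper bound, shift each column of the code cyclically by its own random amount. That is, replace $\bx_{w,b}$ by $\bx_{w+U_b,b}$, where the $U_b$ are uniform modulo $M$ and independent of each other and of the code. The entries are i.i.d., so the shifted code has the same law as the original one, and hence the same $\overline{P_c}$.

Fix the original code and $\bz$, so that only the shifts are random. Put
\[
a_{w,b}=P(\bz|\bx_{w,b}),\qquad L=\max_{w,b}a_{w,b},\qquad
A=\sum_{w,b}a_{w,b},\qquad S_w=\sum_b a_{w+U_b,b}.
\]
Each $S_w$ is a sum of independent terms in $[0,L]$, and $\bE S_w=A/M$. Suppose that $L>0$. Jensen's inequality, followed by the bounds $2^t\le1+t\le e^t$ for $t\in[0,1]$, gives
\[
2^{\bE\{\max_wS_w\}/L}\ \le\ \sum_w\bE\,2^{S_w/L}
\ \le\ \sum_w\prod_b\left(1+\frac{\bE\,a_{w+U_b,b}}{L}\right)
\ \le\ Me^{A/(ML)}.
\]
Taking logarithms,
\begin{equation}
\label{pointwise}
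\bE\max_wS_w\le\frac{1}{\ln2}\left(\frac AM+L\ln M\right),
\end{equation}
which is also true when $L=0$. Now sum over $\bz$ and divide by $M_1$. The left side becomes $P_c$ of the shifted code, averaged over the shifts. On the right side, $\sum_{\bz}A=M_1$ and $\sum_{\bz}L=M_1\PML$. Averaging over the original code proves (\ref{key}).

\medskip
\noindent
{\it Step 2: The exponent of $\overline{\PML}$.}
Let $\calQ_n$ be the set of joint types of length $n$ in $\calK$ with $X$--marginal $P_n$. Let $J(\bz,Q)$ be the indicator that some codeword has joint type $Q$ with $\bz$. Such a codeword has likelihood $e^{nf(Q)}$ if $Q\in\calQ_n$, and zero otherwise. Thus
\[
\max_{w,b}P(\bz|\bx_{w,b})=\max_{Q\in\calQ_n}J(\bz,Q)e^{nf(Q)}.
\]
Replacing the maximum over $Q$ by a sum costs at most the polynomial factor $|\calQ_n|$.

The indicator vanishes unless $\bz\in\calT(Q_Z)$. For such $\bz$, a single codeword has joint type $Q$ with $\bz$ with probability
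\[
p_Q=\frac{|\calT(Q)|}{|\calT(P_n)|\,|\calT(Q_Z)|}\doteq e^{-nI_Q}.
\]
Hence $\bE J(\bz,Q)=1-(1-p_Q)^{M_1}$. This lies between $1-e^{-M_1p_Q}$ and $\min\{1,M_1p_Q\}$, so it is within a factor $1-e^{-1}$ of the latter. Using (\ref{identity}), we obtain
\[
\overline{\PML}\ \doteq\ \sum_{Q\in\calQ_n}e^{n[H_Q(Z)+f(Q)]}\min\{e^{-nR_1},e^{-nI_Q}\}
\ =\ \sum_{Q\in\calQ_n}e^{-n(D_Q+[R_1-I_Q]_+)}
\ \doteq\ e^{-n\EML(R_1)}.
\]
The last step is the usual continuity argument. The function $D_Q+[R_1-I_Q]_+$ is continuous on the compact set $\calK$, and every limit point of a sequence $Q_n\in\calQ_n$ lies in $\calQ$. Conversely, every $Q\in\calQ$ is the limit of such a sequence: round the numbers $nP_n(x)Q_{Z|X}(z|x)$ up or down, preserving their sum over $z$, and take $Q_{Z|X}(\cdot|x)=P_{Z|X}(\cdot|x)$ when $P_X(x)=0$.

Since $M\doteq e^{nR}$ and $\ln M=O(n)$, inequality (\ref{key}) now shows that the limit $E(R_1,R_2)$ exists and is given by (\ref{rep0}).

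\medskip
\noindent
{\it Step 3: The two representations.}
Because $\min_{Q\in\calQ}D_Q=0$, we can write (\ref{rep0}) as
\begin{equation}
\label{unified}
E(R_1,R_2)=\min_{Q\in\calQ}\{D_Q+g(I_Q)\},\qquad g(I)=\min\{R_1-R_2,\ [R_1-I]_+\}.
\end{equation}
On the ranges $I\le R_2$, $R_2\le I\le R_1$ and $I\ge R_1$, the function $g$ equals $R_1-R_2$, $R_1-I$ and $0$, respectively. This is (\ref{rep1}). The same three values show that
\[
g(I)=[R_1-I]_+-[R_2-I]_+
=\min_{\lambda_2\in[0,1]}\max_{\lambda_1\in[0,1]}\{(1-\lambda_1)(R_1-I)+\lambda_2(I-R_2)\}.
\]
Substituting this in (\ref{unified}) and exchanging the two minima gives
\[
E(R_1,R_2)=\min_{\lambda_2}\min_{Q\in\calQ}\max_{\lambda_1}
\left\{(D_Q-I_Q)+(\lambda_1+\lambda_2)I_Q+(1-\lambda_1)R_1-\lambda_2R_2\right\}.
\]
The expression in braces is affine in $\lambda_1$. It is convex in $Q$, because $D_Q-I_Q=-H_Q(Z)-f(Q)$ is convex and mutual information is convex in the channel for a fixed input. As in \cite{Me14}, the minimax theorem exchanges $\min_Q$ and $\max_{\lambda_1}$, which yields (\ref{rep2}). $\Box$

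\section{The Gaussian Channel and Other Ensembles}

Step 1 uses neither finite alphabets nor the memorylessness of the channel. If $P(\bz|\bx)$ is a density with respect to a $\sigma$--finite measure, we integrate (\ref{pointwise}) instead of summing it. Thus (\ref{key}) holds for every such channel and for i.i.d.\ codewords with any distribution. Whenever $\overline{\PML}$ has an exponent, the wiretapper's exponent exists and is the minimum of that exponent and $R_1-R_2$.

In particular, this applies to the additive white Gaussian noise channel with codewords uniform on a sphere, for which \cite[Section 5]{Me14} outlines a calculation. There too, the problem reduces to ordinary ML decoding of a code without sub--codes. That calculation is not part of Theorem 1, and we do not carry it out here.

\end{document}
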